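\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\frC}{\mathfrak C}
\newcommand{\Der}{\operatorname{Der}}
\renewcommand{\d}{{\rm d}}
\numberwithin{equation}{section}

\title{On the Stable Recovery of Finitely Many Radial Heat Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

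\maketitle

\begin{abstract}
We determine how many sensors are needed for the stable recovery of a heat source made of at most $N$ translates of a known radial profile, with unknown locations and positive strengths. Each sensor records one time trace. For temperature sensors in $\R^d$ ($d\geq2$), we prove that the optimal number has the exact order $N^{1-1/d}$. Almost every design of this size gives Lipschitz stability of the source in $L^2$, with no separation condition on the locations and no lower bound on the strengths. No design of smaller order gives a H\"older estimate with an exponent independent of $N$. For flux sensors on the boundary of a ball ($d\geq3$), the exact order is $N^{1-1/(d-1)}$. Uniqueness requires far fewer sensors: in $\R^d$, their optimal number lies between constant multiples of $\log N/\log\log N$ and $\log N$. In particular, no finite set of sensors identifies all finite configurations. The analysis reduces stability to the absence of invisible multipoles, and then bounds the number of generic zeros of a form by the dimension of its space of derivatives.\\
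\textbf{Key words}: inverse source problem, sparse measurements, Lipschitz stability, optimal number of sensors
\end{abstract}

\section{Introduction}\label{sec:intro}

Locating sources of heat or of a diffusing pollutant from the records of a few sensors is a classical inverse problem. Sensors are costly and their records are noisy, so one wants the smallest network whose data control the source in a stable way. We study this question for the source model of Jin and Zhou \cite{JZ}. Given a radial profile $\rho$, a \emph{configuration} $(A,q)$ consists of a finite set $A\subset\R^d$ and strengths $q_a>0$, and it generates the source
\[
f_{A,q}(x)=\sum_{a\in A}q_a\rho(x-a).
\]
For a source $f$ in a domain $D$, let $u_f$ solve
\begin{equation}\label{eq:heat}
\left\{
\begin{aligned}
\partial_tu-\Delta u&=f,&&\text{in }D\times(0,\infty),\\
u(\cdot,0)&=0,&&\text{in }D.
\end{aligned}
\right.
\end{equation}
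A sensor at $b$ records a trace $\Lambda_bf$ on a bounded nonempty open interval $J\subset(0,\infty)$. We treat two standard measurement models, and attach an \emph{effective dimension} $s\geq2$ to each.
\begin{enumerate}
\item[(I)] $D=\R^d$ with $d\geq2$, $b\in\R^d$, and $\Lambda_bf=u_f(b,\cdot)$. Here $s=d$.
\item[(II)] $D$ is the open unit ball with $d\geq3$, $u_f=0$ on $\partial D$, $b\in\partial D$, and $\Lambda_bf=\partial_\nu u_f(b,\cdot)$. Here $s=d-1$.
\end{enumerate}
We ask: \emph{how many fixed sensors, placed as well as possible, are needed to recover every source with at most $N$ locations stably, and how many are needed merely to identify it?}

Theorem \ref{thm:main} answers the first question up to a factor depending only on $d$: the number is $N^{1-1/s}$. The upper bound holds for almost every design and gives a Lipschitz estimate that is uniform over all configurations in a fixed bounded region. The lower bound holds for every design and for every fixed H\"older exponent. Theorem \ref{thm:cluster} shows that the power law is caused by clustering: if clusters contain at most $L$ sources, then $O(L^{1-1/s}+\log N)$ sensors suffice. Theorem \ref{thm:unique} answers the second question in model (I) up to a factor $\log\log N$. For any $m$ sensors, it exhibits two configurations of $(m+1)!/2$ unit sources with identical data.

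The proof of the stability estimate has an analytic part and an algebraic part. If the estimate fails, normalized differences of configurations converge to a finite sum of multipoles that no sensor can see. The rank of each multipole is bounded by the number of sources that collided to form it. An entropy inequality shows that one of these multipoles is separated from the others by all but $O(\log N)$ sensors, so that it is invisible on its own. Its leading term is then a form that vanishes at many generic points and has few linearly independent derivatives. Differentiating this form with respect to the sensor positions produces many independent forms annihilated by the square of its apolar ideal, and a count of monomials gives the exponent $1-1/s$. For the lower bound, we construct an invisible multipole and approximate it by finite differences.

Uniqueness for parabolic point sources from boundary data has a long history; see, e.g., \cite{EH}. In the unit disc, two suitably placed flux sensors already determine very general sources \cite{HR,DCK}, which is why model (II) starts at $d=3$. In the whole plane, Ling et al.\ \cite{LYHT} stated that three noncollinear sensors identify unit sources. Jin and Zhou \cite{JZ} gave a counterexample. They showed that a trace in model (I) is equivalent to the weighted distribution of the distances to the sources, and that $dN+1$ is the least number for which \emph{every} design in affine general position gives uniqueness. They leave open whether well-chosen designs do better for all configurations, and they do not address stability. Related recovery results for spherical means appear in \cite{Salman}. Lipschitz stability from finitely many measurements is known for many inverse problems with finite-dimensional unknowns \cite{AS}. For point sources observed through Fourier data, Lipschitz estimates hold under a separation condition \cite{HK}, while the recovery of individual locations deteriorates inside a cluster \cite{BGY}. We know of no earlier result giving the optimal order of the number of sensors for stability in either model.

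Several ingredients have precedents. Harmonic multipoles that are invisible on a cone come from the theory of spherical means \cite{AQ}. The square of the apolar ideal describes tangent spaces to families of Gorenstein algebras \cite{IK}, and differentiating a hypersurface with respect to a generic point on it is a device of Ein and Lazarsfeld \cite{EL} and Xu \cite{Xu}. Our separation step is related to discrete tomography. Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n} \cite{MPS} proved that $O(\log n\log\log n)$ generic projections determine $n$ points in the plane. Lester and S{\o}rensen \cite{LS}, using lemmas of Hair and Sahai, extended this to all dimensions. We need a version that singles out one point, and we prove it directly.

The main results are stated in Section \ref{sec:main}. Section \ref{sec:direct} collects facts about the direct problem, and Section \ref{sec:reduction} reduces stability to a question about forms. The upper bounds are proved in Section \ref{sec:upper}, and the lower bounds in Section \ref{sec:lower}.

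\section{Main results and discussions}\label{sec:main}

The following assumption is in force everywhere below.

\begin{assumption}\label{ass}
The profile $\rho\in\mathcal S(\R^d)$ is real and radial, and $\int\rho\neq0$. The source region $\Omega$ is a closed ball of positive radius. In model {\rm(II)}, $\Omega+\operatorname{supp}\rho\subset D$.
\end{assumption}

Let $\frC_N$ be the set of configurations with $A\subset\Omega$ and $|A|\leq N$. A \emph{design} is a list $B=(b_1,\ldots,b_m)$ of $m\geq1$ distinct sensors, and we write $\|\Lambda_Bf\|=\sum_j\|\Lambda_{b_j}f\|_{L^2(J)}$. Logarithms are natural, and $C_d$ denotes constants depending only on $d$.

\begin{definition}\label{def:stable}
Let $0<\theta\leq1$. A design $B$ is \emph{$\theta$-stable} on a class of configurations if there is a constant $C$ such that
\begin{equation}\label{eq:stable}
\|f_{A,q}-f_{A',q'}\|_{L^2(\R^d)}\leq C\|\Lambda_B(f_{A,q}-f_{A',q'})\|^\theta
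\end{equation}
for all $(A,q)$ and $(A',q')$ in the class with total strength at most one. For $\theta=1$, we call $B$ \emph{Lipschitz stable}; the bound on the total strength is then immaterial.
\end{definition}

\begin{definition}\label{def:generic}
A design is \emph{generic} if there are $\beta_1,\ldots,\beta_m\in\R^d$, whose $dm$ coordinates are algebraically independent over $\Q$, such that $b_j=\beta_j$ in model (I), or $b_j=\beta_j/|\beta_j|$ in model (II).
\end{definition}

Almost every design is generic, since there are countably many nonzero rational polynomials and each vanishes on a null set.

\subsection{The stability threshold}

Our main result gives the optimal order of the number of sensors in both models.

\begin{theorem}\label{thm:main}
Let $N\geq1$, and let $B$ be a design of $m$ sensors in model {\rm(I)} or {\rm(II)}.
\begin{enumerate}
\item[{\rm(i)}] If $B$ is generic and $m\geq C_dN^{1-1/s}$, then $B$ is Lipschitz stable on $\frC_N$. So are all designs in a neighborhood of $B$, with a common constant.
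\item[{\rm(ii)}] If $B$ is $\theta$-stable on $\frC_N$, then
\[
m\geq\frac{(\theta N)^{1-1/s}}{2^{s-1}s!}.
\]
\end{enumerate}
Consequently, for each fixed $\theta\in(0,1]$, the least size of a $\theta$-stable design has the exact order $N^{1-1/s}$.
\end{theorem}

Thus about $\sqrt N$ sensors are necessary and sufficient in the plane and on the boundary of a three-dimensional ball, and about $N^{2/3}$ in $\R^3$. By (i), the stable designs contain an open set of full measure, so the sensors need not be placed exactly. The number of sensors is independent of $\rho$, $\Omega$ and $J$. The constant in \eqref{eq:stable} depends on these data and on $N$ and $B$, and we do not estimate it. The proof of (i) applies equally to strengths of either sign. The proof of (ii) uses two configurations with the same locations and comparable strengths.

\begin{remark}
Affine general position cannot replace genericity. In model (I) with $d\geq3$, let $\Omega$ be centered at $0$. The cone $x_1^2+x_2^2=2x_3^2$ contains arbitrarily large sets in affine general position. The nonzero source $(\partial_1^2+\partial_2^2-2\partial_3^2)\rho$ has zero trace at every point of this cone. By central differences, it is a limit of differences of sources in $\frC_4$. Hence no design on the cone is Lipschitz stable on $\frC_4$.
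\end{remark}

The next result takes the size of clusters into account. For $L\geq1$ and $\delta>0$, let $\frC_N(L,\delta)$ consist of the configurations in $\frC_N$ with at most $L$ locations in every open ball of radius $\delta$.

\begin{theorem}\label{thm:cluster}
In either model, let $B$ be a generic design of $m$ sensors, where
\begin{equation}\label{eq:count}
m>2\bigl(d\,2^{d+1}L\bigr)^{1-1/s}+16(d+1)^2\log(2N)+d.
\end{equation}
Then, for every $\delta>0$, all designs in some neighborhood of $B$ are Lipschitz stable on $\frC_N(L,\delta)$, with a common constant.
\end{theorem}

In particular, $O(\log N)$ sensors give Lipschitz stability under any fixed separation condition.

\subsection{The uniqueness threshold}

For uniqueness, clusters cause no extra cost, but the number of sensors must still grow with $N$.

\begin{theorem}\label{thm:unique}
Let $B$ be a design of $m$ sensors in model {\rm(I)}.
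\begin{enumerate}
\item[{\rm(i)}] There are disjoint sets $A,A'\subset\Omega$, each with $(m+1)!/2$ points, whose unit-strength configurations have the same traces at all sensors for all $t>0$.
\item[{\rm(ii)}] If $B$ is generic and $m\geq C_d\log(2N)$, then $B$ identifies each configuration with at most $N$ locations among all finite configurations.
\end{enumerate}
\end{theorem}

By (i), a design that identifies $N$ sources has at least $(1-o(1))\log N/\log\log N$ sensors. Thus the three-sensor statement of \cite{LYHT} cannot be repaired by any finite number of sensors, wherever they are placed. Table \ref{tab} compares the bounds.

\begin{table}[htbp]
\centering
\small
\caption{Orders of the number of fixed sensors for $N$ sources, with $d$ and $\theta$ fixed.}\label{tab}
\begin{tabular}{llll}
\toprule
\textbf{Guarantee}&\textbf{Model}&\textbf{Necessary}&\textbf{Sufficient}\\
\midrule
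Uniqueness, every design in general position \cite{JZ}&(I)&$N$&$N$\\
Uniqueness, best design (Theorem \ref{thm:unique})&(I)&$\log N/\log\log N$&$\log N$\\
$\theta$-stability, best design (Theorem \ref{thm:main})&(I)&$N^{1-1/d}$&$N^{1-1/d}$\\
$\theta$-stability, best design (Theorem \ref{thm:main})&(II)&$N^{1-1/(d-1)}$&$N^{1-1/(d-1)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries on the direct problem}\label{sec:direct}

All our sources lie in $\mathcal S(\R^d)$ in model (I), and in $C_c^\infty(D)$ in model (II). The solution $u_f(\cdot,t)=\int_0^te^{\tau\Delta}f\,\d\tau$ of \eqref{eq:heat} is therefore smooth on $\overline D\times[0,\infty)$ and depends continuously on $f$. Set
\[
\Phi(a,b,t)=\Lambda_b[\rho(\cdot-a)](t).
\]
This function is smooth in $a$ near $\Omega$, and its $a$-derivatives are jointly continuous in $(a,b,t)$ for $t\geq0$. For a real distribution $T$ with finite support in $\Omega$, linearity gives
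\begin{equation}\label{eq:trace}
(\rho*T)(y)=T(\rho(y-\cdot)),\qquad\Lambda_b(\rho*T)(t)=T(\Phi(\cdot,b,t)).
\end{equation}

Let $\calG_b$ be the compact group of isometries of $D$ that fix $b$. Then $\Lambda_b(f\circ R)=\Lambda_bf$ for $R\in\calG_b$. Let $\calA_b$ be the algebra of $\calG_b$-invariant polynomials. It contains
\[
g_b(y)=|y-b|^2\ \text{ in model (I)},\qquad g_b(y)=b\cdot y\ \text{ in model (II)},
\]
and in model (II) it also contains $|y|^2$. We call $T$ \emph{invisible at $b$} if $T(P)=0$ for all $P\in\calA_b$. Multiplication by an element of $\calA_b$ preserves this property.

The next lemma extends one implication of \cite[Theorem 4.1]{JZ} to distributions and to the ball.

\begin{lemma}\label{lem:invisible}
Let $T$ have finite support in $\Omega$. If $\Lambda_b(\rho*T)=0$ on $J$, then $T$ is invisible at $b$.
\end{lemma}

\begin{proof}
Let $\bar f$ be the average of $\rho*T$ over $\calG_b$. Then $\partial_t\Lambda_b\bar f=0$ on $J$, and we claim that $\bar f=0$.

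In model (I), $\bar f$ is radial about $b$, and $\int e^{-|y-b|^2/(4t)}\bar f(y)\,\d y=0$ for $t\in J$. The claim follows from the analyticity and injectivity of the Laplace transform.

In model (II), expand $\bar f$ in the invariant Dirichlet eigenfunctions
\[
|y|^{1-d/2}J_{l+d/2-1}(\sqrt\lambda\,|y|)\,Z_l(b\cdot y/|y|),\qquad l\geq0,\quad J_{l+d/2-1}(\sqrt\lambda)=0,
\]
where $Z_l$ is the Gegenbauer polynomial normalized by $Z_l(1)=1$. Each has nonzero flux at $b$, because the positive zeros of Bessel functions are simple. Their eigenvalues are distinct, because by Siegel's theorem $J_\nu$ and $J_{\nu+l}$ have no common positive zero when $\nu\geq0$ is rational and $l$ is a positive integer \cite[\S15.28]{Watson}. Now $\partial_t\Lambda_b\bar f$ is a Dirichlet series that converges for $t>0$ and vanishes on $J$. All its coefficients vanish, and the claim follows.

Hence $T(\rho*P)=\int(\rho*T)P=\int\bar fP=0$ for $P\in\calA_b$. The map $P\mapsto\rho*P$ preserves $\calA_b$, and $\rho*P-(\int\rho)P$ has lower degree than $P$. Since $\int\rho\neq0$, this map is onto $\calA_b$.
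\end{proof}

\section{The analytic--algebraic reduction}\label{sec:reduction}

The \emph{rank} of a compactly supported distribution $T$ is the rank of the bilinear form $(P,P')\mapsto T(PP')$ on polynomials. A signed measure with $n$ atoms has rank at most $n$. Multiplication by a polynomial does not increase the rank. A bound on the rank passes to limits, since it is expressed by the vanishing of minors.

We first show that instability produces an invisible sum of multipoles of small rank.

\begin{proposition}\label{prop:limit}
Suppose that $B$ has no neighborhood in which the designs are Lipschitz stable on $\frC_N(L,\delta)$ with a common constant. Then there is a distribution
\[
T=\sum_{x\in S}T_x,\qquad S\subset\Omega,\quad1\leq|S|\leq2N,
\]
invisible at every sensor of $B$, where each $T_x$ is nonzero, is supported at $x$, and has rank at most $2L$.
\end{proposition}

\begin{proof}
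Put $n=2N$. For $a_1,\ldots,a_n\in\Omega$ and smooth $\phi$, consider the Kergin interpolant
\[
\Pi\phi(y)=\sum_{i=0}^{n-1}\int_{\Sigma_i}\nabla^i\phi(\tau_1a_1+\cdots+\tau_{i+1}a_{i+1})[y-a_1,\ldots,y-a_i]\,\d\tau,
\]
where $\Sigma_i$ is the standard $i$-simplex, of volume $1/i!$. This polynomial has degree less than $n$ and agrees with $\phi$ at every $a_l$ \cite{Kergin,Micchelli}. Its coefficients are bounded by $C\|\phi\|_{C^{n-1}(\Omega)}$, uniformly in the nodes. Thus every signed measure $\mu$ with at most $n$ atoms in $\Omega$ satisfies
\begin{equation}\label{eq:kergin}
|\mu(\phi)|\leq C\|\mu\|_*\|\phi\|_{C^{n-1}(\Omega)},\qquad\|\mu\|_*:=\max_{|\alpha|<n}|\mu(y^\alpha)|.
\end{equation}
By \eqref{eq:trace} and the decay of $\rho$, this gives $\|\rho*\mu\|_{L^2}\leq C\|\mu\|_*$.

By hypothesis, there are designs $B^i\to B$ and differences $\mu_i=\sum q_a\delta_a-\sum q'_{a'}\delta_{a'}$ of configurations in $\frC_N(L,\delta)$ with $\|\Lambda_{B^i}(\rho*\mu_i)\|<i^{-1}\|\rho*\mu_i\|_{L^2}$. Rescale so that $\|\mu_i\|_*=1$. Then $\|\Lambda_{B^i}(\rho*\mu_i)\|\to0$. By \eqref{eq:kergin}, after passing to a subsequence, $\mu_i(\phi)\to T(\phi)$ for all smooth $\phi$, and the locations of the atoms converge. The limit has $\|T\|_*=1$, and its support $S$ has at most $2N$ points.

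For $x\in S$, take a cutoff $\chi$ that equals one near $x$, vanishes near the rest of $S$, and is supported in the open ball of radius $\delta$ about $x$. Then $T_x:=\chi T$ is the limit of the measures $\chi\mu_i$, which have at most $2L$ atoms. So $T_x$ has rank at most $2L$.

Finally, \eqref{eq:kergin} gives $\mu_i(\Phi(\cdot,b_j^i,t))\to T(\Phi(\cdot,b_j,t))$ for each $t$. By Fatou's lemma and continuity, $\Lambda_{b_j}(\rho*T)=0$ on $J$, and Lemma \ref{lem:invisible} applies.
\end{proof}

We say that $b$ \emph{separates} $x\in S$ if $g_b(x)\neq g_b(x')$ for all $x'\in S\setminus\{x\}$.

\begin{lemma}\label{lem:localize}
If $T=\sum_{x\in S}T_x$ is invisible at $b$ and $b$ separates $x$, then $T_x$ is invisible at $b$.
\end{lemma}

\begin{proof}
Choose a univariate polynomial $P$ such that $P-1$ vanishes at $g_b(x)$, and $P$ vanishes at $g_b(x')$ for $x'\neq x$, to orders exceeding the order of $T$. Then $T_x=P(g_b)T$.
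\end{proof}

Next we pass from one multipole to its leading term. A \emph{form} is a real homogeneous polynomial in $d$ variables. We write $\Der(p)$ for the span of the derivatives of $p$ of all orders, including $p$ itself.

\begin{lemma}\label{lem:form}
Let $T\neq0$ be supported at $x$ and have rank at most $n$. There are an integer $r\geq0$, a space $V$ of forms of degree $r$, and a nonzero $p\in V$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] $V$ is defined by linear equations over $\Q(x)$, and $\dim V\leq2(r+1)^{s-1}$.
\item[{\rm(b)}] $\dim\Der(p)\leq n$.
\item[{\rm(c)}] $p(\nabla g_b(x))=0$ whenever $T$ is invisible at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=y-x$. In model (II), put $h=|y|^2-|x|^2=2x\cdot z+|z|^2$, and replace $T$ by the last nonzero term of the sequence $T,hT,h^2T,\ldots$. This preserves invisibility and the rank bound, and it ensures that $hT=0$.

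In both models, let $r$ be the largest integer such that $T(z^\alpha)\neq0$ for some $|\alpha|=r$, and set
\[
p(\xi)=T\bigl((\xi\cdot z)^r\bigr).
\]
Then $p\neq0$. Since $T$ annihilates monomials in $z$ of degree above $r$, we have $T((g_b-g_b(x))^r)=p(\nabla g_b(x))$. This proves (c).

For $|\alpha|=i\leq r$,
\begin{equation}\label{eq:derp}
\partial^\alpha p(\xi)=\frac{r!}{(r-i)!}\,T\bigl(z^\alpha(\xi\cdot z)^{r-i}\bigr).
\end{equation}
Consider the matrix $(T(z^{\alpha+\alpha'}))_{|\alpha|,|\alpha'|\leq r}$, with rows grouped by increasing degree and columns by decreasing degree. It is block triangular. By \eqref{eq:derp}, the rank of its diagonal block $|\alpha|=i$, $|\alpha'|=r-i$ is the dimension of the span of the $i$th derivatives of $p$. These ranks sum to at most the rank of the matrix, which proves (b).

In model (I), let $V$ consist of all forms of degree $r$, so that $\dim V\leq(r+1)^{d-1}$. In model (II), let $h_0$ be the lowest nonzero homogeneous part of $h$ in $z$. Then $hT=0$ and \eqref{eq:derp} give $h_0(\partial)p=0$. Let $V$ be the kernel of $h_0(\partial)$ on forms of degree $r$. This operator maps onto the forms of degree $r-\deg h_0$, since its adjoint is multiplication by $h_0$. As $\deg h_0\leq2$, we get $\dim V\leq2\binom{r+d-2}{d-2}\leq2(r+1)^{d-2}$.
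\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Forms with many generic zeros}

The following lemma is the origin of the exponent $1-1/s$. The coefficients of $p$ may depend on the points $\xi_j$ in any way.

\begin{lemma}\label{lem:zeros}
Let $F$ be a subfield of $\R$, and let the coordinates of $\xi_1,\ldots,\xi_k\in\R^d$ be algebraically independent over $F$. Let $V$ be a space of forms of degree $r$ defined by linear equations over $F$. If a nonzero $p\in V$ vanishes at every $\xi_j$, then
\[
k\leq\dim V\qquad\text{and}\qquad k(r+d)\leq d\,2^d\dim\Der(p).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Differentiate with respect to the zeros.}
Let $\nu_j\geq1$ be the order of vanishing of $p$ at $\xi_j$. Choose $|\alpha_j|=\nu_j-1$ and an index $c_j$ with $\partial_{c_j}\partial^{\alpha_j}p(\xi_j)\neq0$. In characteristic zero, derivations extend to any larger field. So there is an $F$-linear derivation $\mathsf D_j:\R\to\R$ that sends the $c_j$th coordinate of $\xi_j$ to one, and all other coordinates of $\xi_1,\ldots,\xi_k$ to zero. Let $\mathsf D_j$ act on polynomials through their coefficients. Then $\mathsf D_jp\in V$. Applying $\mathsf D_j$ to the identity $\partial^{\alpha_i}p(\xi_i)=0$ gives
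\[
(\partial^{\alpha_i}\mathsf D_jp)(\xi_i)=
\begin{cases}
-\partial_{c_j}\partial^{\alpha_j}p(\xi_j)\neq0,&i=j,\\
0,&i\neq j.
\end{cases}
\]
Hence $\mathsf D_1p,\ldots,\mathsf D_kp$ are linearly independent, and $k\leq\dim V$.

\textbf{Step 2. Square the apolar ideal.}
Let $\mathcal R=\R[z_1,\ldots,z_d]$ and $I=\{g\in\mathcal R:g(\partial)p=0\}$. This is a homogeneous ideal, and $\dim\mathcal R/I=\dim\Der(p)$. For $g\in I$, the Leibniz rule gives $g(\partial)\mathsf D_jp=-(\mathsf D_jg)(\partial)p$. Applying $g'(\partial)$ with $g'\in I$ shows that $I^2$ annihilates $\mathsf D_jp$. The pairing $(g,p')\mapsto g(\partial)p'$ is nondegenerate on forms of degree $r$. By Step 1, the degree $r$ part of $\mathcal R/I^2$ therefore has dimension at least $k$.

\textbf{Step 3. Count monomials.}
Fix a monomial order. Let $E_1$ and $E_2$ be the sets of exponents of monomials that are not leading monomials of elements of $I$ and $I^2$, respectively. These monomials form bases of the two graded quotients, and both sets are closed under lowering coordinates. If $z^{\lfloor\alpha/2\rfloor}$ is the leading monomial of $g\in I$, then the leading monomial of $g^2$ divides $z^\alpha$. Thus $\alpha\mapsto\lfloor\alpha/2\rfloor$ maps $E_2$ into $E_1$, and
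\[
|E_2|\leq2^d|E_1|=2^d\dim\Der(p).
\]
Let $E=\{\alpha\in E_2:|\alpha|=r\}$, so that $|E|\geq k$. Fix an index $i$. Lowering the $i$th coordinate of $\alpha\in E$ sweeps out a segment of $\alpha_i+1$ elements of $E_2$. Different elements of $E$ give disjoint segments, because they have the same degree. Hence $\sum_{\alpha\in E}(\alpha_i+1)\leq|E_2|$. Summing over $i$ gives $|E|(r+d)\leq d|E_2|$.
\end{proof}

\subsection{Separating one point}

For random variables with finitely many values, let $\eta(U|V)=\min_g\Prob(U\neq g(V))$ be the least error probability in guessing $U$ from $V$. We write $\eta(U)$ when $V$ is constant. Let $\mathsf H$ and $\mathsf I$ denote entropy and mutual information. Guessing $U^2,\ldots,U^{R+1}$ one after another shows that
\begin{equation}\label{eq:chain}
\eta(U^{R+1}|U^1,V)\leq\sum_{i=1}^R\eta(U^{i+1}|U^i,V).
\end{equation}
Moreover, if $V$ is a function of $W$, then
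\begin{equation}\label{eq:forget}
\eta(U|V)\leq2\eta(U|W)+2\mathsf I(U;W|V).
\end{equation}
To see this, let $g(W)$ be an optimal guess of $U$. Let $U'$ be such that, given $V$, it has the law of $U$ and is independent of $W$. Then $\varepsilon:=\Prob(U'\neq g(W))\geq\eta(U|V)$. The quantity $\mathsf I(U;W|V)$ is the relative entropy of $(U,W)$ with respect to $(U',W)$. The variational formula for relative entropy, tested with $-\mathbf 1_{\{u\neq g(w)\}}$, gives
\[
\mathsf I(U;W|V)\geq-\eta(U|W)-\log\bigl(1-(1-e^{-1})\varepsilon\bigr)\geq-\eta(U|W)+\varepsilon/2.
\]

Set $\varphi(t)=t\log(e/t)$, with $\varphi(0)=0$. On $[0,1]$, this function is increasing and $\varphi(t)\geq t$.

\begin{lemma}\label{lem:entropy}
Let $\K$ be a field of characteristic zero and $k\geq2$. Let $\ell_jx=x_1+\sum_{a=2}^kt_{ja}x_a$ for $j=1,\ldots,m$, where the $t_{ja}\in\K$ are algebraically independent over $\Q$. Every random vector $X\in\K^k$ with finitely many values satisfies
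\[
\sum_{j=1}^m\eta(X|\ell_jX)\leq4k\Bigl(2\sum_{a=1}^k\mathsf H(X_a)-\varphi(\eta(X))\Bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all fields at once. With $\eta=\eta(X)$, we have $\mathsf H(X)\geq-\log(1-\eta)\geq\eta$ and $\mathsf H(X)\geq\eta\log(1/\eta)$. Hence $\varphi(\eta)\leq2\mathsf H(X)\leq2\sum_a\mathsf H(X_a)$, which is the case $m=0$. Now let $m\geq1$, and assume that $X$ is not constant.

\textbf{Step 1. Decompose $X$ into scales.}
Let $F$ be the field generated by the $t_{ja}$ with $j<m$. The lowest weighted degree defines a valuation $v$ on $F(t_{m2},\ldots,t_{mk})$ that is trivial on $F$ and has $v(t_{ma})=a-1$. Extend it to $\K$ by Chevalley's extension theorem. The residue field contains $F$.

Let $\gamma_1<\cdots<\gamma_R$ be the finite values of $v(x_a-x'_a)$, where $x,x'$ run over the values of $X$ and $1\leq a\leq k$. Put $\gamma_{R+1}=\infty$. Let $X_a^i$ be the class of $X_a$ modulo the additive group $\{v\geq\gamma_i\}$, and let $X^i=(X_a^i)_a$. Then $X^1$ is constant, $X^{i+1}$ determines $X^i$, and $X^{R+1}=X$.

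A \emph{cell of level $i$} is an event $\{X^i=c\}$ of positive probability. Cells of different levels are regarded as distinct, and sums over cells run over the levels $i\leq R$. For such a cell $Q$, choose a value $x_Q$ of $X$ on $Q$ and an element $\pi_i$ with $v(\pi_i)=\gamma_i$. Let $Y_Q$ be the residue of $(X-x_Q)/\pi_i$, conditioned on $Q$. On $Q$, the $a$th coordinate of $Y_Q$ and the class $X_a^{i+1}$ determine each other. For $j<m$, $\ell_jX$ determines $\ell_jY_Q$ on $Q$, so \eqref{eq:chain} gives
\[
\eta(X|\ell_jX)\leq\sum_Q\Prob(Q)\,\eta(Y_Q|\ell_jY_Q).
\]
Apply the induction hypothesis to each $Y_Q$. Since $\mathsf H(X_a)=\sum_i\mathsf H(X_a^{i+1}|X_a^i)$, we obtain
\begin{equation}\label{eq:induction}
\sum_{j<m}\eta(X|\ell_jX)\leq4k\Bigl(2\sum_a\mathsf H(X_a)-2\mathcal I-\sum_Q\Prob(Q)\varphi(\eta(Y_Q))\Bigr),
\end{equation}
where $\mathcal I=\sum_{a,i}\mathsf I(X_a^{i+1};X^i|X_a^i)\geq0$.

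\textbf{Step 2. Find a dominant cell.}
Put $w_Q=\Prob(Q)\eta(Y_Q)$. Choose cells $Q_1\supset\cdots\supset Q_{R+1}$, with $Q_i$ of level $i$, such that $Q_{i+1}$ is a most probable subcell of $Q_i$. Set
\[
w_i=w_{Q_i}=\Prob(Q_i)-\Prob(Q_{i+1}),\qquad M_i=\sum_{l\geq i}w_l,\qquad M=M_1.
\]
Then $0<\eta(X)\leq M\leq1$ and $M\Prob(Q_i)=M-M(M-M_i)\geq M_i$. Let $i_*$ maximize $w_i$. Omitting terms with $w_i=0$ and using $\log t\geq1-1/t$, we get
\begin{align*}
\sum_i\Prob(Q_i)\varphi(\eta(Y_{Q_i}))-\varphi(M)
&=\sum_iw_i\log\frac{M\Prob(Q_i)}{w_i}
\geq\sum_iw_i\frac{M_{i+1}}{M_i}\\
&\geq\frac{M^2-\sum_iw_i^2}{2M}\geq\frac{M-w_{i_*}}2.
\end{align*}
For the other cells, we use $\varphi(t)\geq t$. With $\mathcal E=\sum_{Q\neq Q_{i_*}}w_Q$, this yields
\begin{equation}\label{eq:excess}
\sum_Q\Prob(Q)\varphi(\eta(Y_Q))\geq\varphi(\eta(X))+\mathcal E/2.
\end{equation}

\textbf{Step 3. Bound the last term.}
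Call a value $x$ of $X$ on $Q_{i_*}$ \emph{regular} if each $x_a$ equals the output of a fixed optimal rule for guessing $X_a$ from $X_a^{i_*+1}$. Let $x\neq x'$ be regular. Each $x_a-x'_a$ is then either zero or of valuation exactly $\gamma_{i_*}$. The nonzero terms of $\ell_m(x-x')$ thus have distinct valuations, so $\ell_mx\neq\ell_mx'$. Consequently,
\[
\eta(X|\ell_mX)\leq1-\Prob(Q_{i_*})+\sum_a\eta(X_a|X_a^{i_*+1}).
\]
Here $1-\Prob(Q_{i_*})=\sum_{i<i_*}w_i$. Also, $\eta(X_a^{i+1}|X^i)$ is at most the sum of $w_Q$ over the cells of level $i$. By \eqref{eq:chain} and \eqref{eq:forget},
\[
\eta(X|\ell_mX)\leq\sum_{i<i_*}w_i+2\sum_a\sum_{i>i_*}\eta(X_a^{i+1}|X^i)+2\mathcal I\leq2k\mathcal E+2\mathcal I.
\]
Adding this to \eqref{eq:induction} and using \eqref{eq:excess} completes the induction.
\end{proof}

\begin{corollary}\label{cor:separate}
Let $B$ be generic, and let $S\subset\R^d$ be finite and nonempty. Then some $x\in S$ is separated by all but at most $16(d+1)^2\log|S|$ sensors.
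\end{corollary}

\begin{proof}
Let $x$ be uniformly distributed on $S$. In model (I), take $X=(|x|^2,-2x)$, and let $\ell_j$ have coefficient vector $(1,b_j)$. In model (II), take $X=x$, and let $\ell_j$ have coefficient vector $\beta_j/\beta_{j,1}$. In both cases, $\ell_jX$ and $g_{b_j}(x)$ determine each other. A level set of $g_{b_j}$ with $c\geq2$ points of $S$ contributes $(c-1)/|S|\geq c/(2|S|)$ to $\eta(X|\ell_jX)$. Hence $b_j$ fails to separate $x$ with probability at most $2\eta(X|\ell_jX)$. Sum over $j$ and apply Lemma \ref{lem:entropy}, with $k\leq d+1$ and $\mathsf H(X_a)\leq\log|S|$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Suppose that the conclusion fails, and let $T=\sum_{x\in S}T_x$ be given by Proposition \ref{prop:limit}. Choose $x$ by Corollary \ref{cor:separate}, and discard the sensors that do not separate it. By Lemma \ref{lem:localize}, $T_x$ is invisible at all the others.

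The field $F=\Q(x)$ has transcendence degree at most $d$. So at least $dm-d$ of the coordinates of $\beta_1,\ldots,\beta_m$ are algebraically independent over $F$. Discard the sensors that involve any other coordinate. This leaves
\[
k\geq m-16(d+1)^2\log(2N)-d
\]
sensors. For these, put $\xi_j=\beta_j-x$ in model (I), and $\xi_j=\beta_j$ in model (II). The coordinates of the $\xi_j$ are algebraically independent over $F$, and $\xi_j$ is a nonzero multiple of $\nabla g_{b_j}(x)$. Lemmas \ref{lem:form} and \ref{lem:zeros}, applied to $T_x$, give an $r\geq0$ with
\[
k\leq2(r+1)^{s-1}\qquad\text{and}\qquad k\leq\frac{d\,2^{d+1}L}{r+1}.
\]
Multiplying the first inequality by the $(s-1)$st power of the second gives $k^s\leq2(d\,2^{d+1}L)^{s-1}$. This contradicts \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Take $L=N$ in Theorem \ref{thm:cluster}. Then $\frC_N(L,\delta)=\frC_N$, and $\log(2N)\leq2N^{1/2}\leq2N^{1-1/s}$.
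\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}{\rm(ii)}]
Suppose that two distinct configurations have the same traces, and $|A|\leq N$. By \cite[Theorem 4.1]{JZ}, they put the same total strength on every sphere centered at a sensor. As in the proof of \cite[Theorem 2.4]{JZ}, positivity leaves at most $N$ possible distances from each sensor. The distances from $d$ affinely independent sensors leave at most two possible points, so $|A\cup A'|\leq2N^d$.

Let $S$ be the set where the two strength functions differ. If $m>16(d+1)^2\log(2N^d)$, then by Corollary \ref{cor:separate} some sphere centered at a sensor meets $S$ in exactly one point. The total strengths on this sphere differ, which is a contradiction.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The two constructions in this section apply to every design.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
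\textbf{Step 1. Construct an invisible multipole.}
In model (I), choose an interior point $x_0$ of $\Omega$ that is not a sensor, and put $\Psi(z)=x_0+z$. In model (II), choose an interior point $x_0$ outside the lines $\R b_j$, and let $\Psi$ be a smooth local parametrization of the sphere $\{|y|=|x_0|\}$ with $\Psi(0)=x_0$. In both cases, $\Psi$ embeds a neighborhood of $0\in\R^s$ into $\Omega$, and
\[
h_j=g_{b_j}\circ\Psi-g_{b_j}(x_0)
\]
has nonzero gradient at $0$. If $h_j(z)=h_j(z')$, then an element of $\calG_{b_j}$ maps $\Psi(z)$ to $\Psi(z')$. Therefore $\Phi(\Psi(z),b_j,t)$ is a smooth function of $h_j(z)$ near $0$, for each $t$.

Define $r$ by $r+1=\lceil(s!\,m)^{1/(s-1)}\rceil$. The polynomials of degree at most $r$ in $s$ variables form a space of dimension
\[
\binom{r+s}{s}>\frac{(r+1)^s}{s!}\geq m(r+1).
\]
Hence some nonzero $P$ in this space satisfies $(P(\partial)h_j^l)(0)=0$ for $1\leq j\leq m$ and $0\leq l\leq r$. Define $T(\phi)=(P(\partial)(\phi\circ\Psi))(0)$. Then $T\neq0$ and $T(1)=0$. Taylor's formula and \eqref{eq:trace} give $\Lambda_{b_j}(\rho*T)=0$ for all $j$. On the other hand, $\rho*T\neq0$, since its Fourier transform is $\widehat\rho$ times an exponential and a nonzero polynomial.

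\textbf{Step 2. Approximate it by finite differences.}
Let $W=\{1\}\times\{0,\ldots,r\}^{s-1}$. No nonzero homogeneous polynomial of degree at most $r$ vanishes on $W$. By duality, we can write
\[
P(\partial)=\sum_{\omega\in W}\sum_{i=0}^rc_{\omega i}(\omega\cdot\partial)^i.
\]
Put $n=\lfloor N/(r+1)^{s-1}\rfloor$, and suppose for now that $n>r$. Lagrange interpolation gives numbers $w_{il}$ such that $\sum_{l=1}^nw_{il}\,p(l)=p^{(i)}(0)$ for every univariate polynomial $p$ of degree less than $n$. For small $\varepsilon>0$, set
\[
\mu_\varepsilon=\sum_{\omega\in W}\sum_{i=0}^r\sum_{l=1}^nc_{\omega i}\,w_{il}\,\varepsilon^{r-i}\,\delta_{\Psi(\varepsilon l\omega)}.
\]
This measure is carried by $n(r+1)^{s-1}\leq N$ points of $\Omega$. Its weights are bounded as $\varepsilon\to0$, and its total mass is $\varepsilon^rT(1)=0$. Taylor's formula gives
\[
|\mu_\varepsilon(\phi)-\varepsilon^rT(\phi)|\leq C\varepsilon^n\|\phi\|_{C^n(\Omega)}.
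\]
By \eqref{eq:trace} and Step 1, there is $c>0$ such that, for small $\varepsilon$,
\begin{equation}\label{eq:orders}
\|\rho*\mu_\varepsilon\|_{L^2}\geq c\,\varepsilon^r,\qquad\|\Lambda_B(\rho*\mu_\varepsilon)\|\leq C\varepsilon^n.
\end{equation}

\textbf{Step 3. Compare the exponents.}
Let $\sigma_\varepsilon$ be the uniform probability measure on the points $\Psi(\varepsilon l\omega)$. For a small fixed $\kappa>0$, both $\sigma_\varepsilon$ and $\sigma_\varepsilon+\kappa\mu_\varepsilon$ define configurations in $\frC_N$ of total strength one. Letting $\varepsilon\to0$ in \eqref{eq:stable} and \eqref{eq:orders} gives $\theta n\leq r$. This inequality is trivially true if $n\leq r$. In either case,
\[
\theta N<\theta(n+1)(r+1)^{s-1}\leq(r+1)^s.
\]
Hence $(\theta N)^{1-1/s}\leq(r+1)^{s-1}\leq2^{s-1}s!\,m$.
\end{proof}

Finally, we construct exactly indistinguishable configurations.

\begin{proof}[Proof of Theorem \ref{thm:unique}{\rm(i)}]
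Choose an interior point $x_0$ of $\Omega$ that is not a sensor. Choose a two-dimensional plane through $x_0$ on which $x_0,b_1,\ldots,b_m$ have distinct orthogonal projections. Identify it isometrically with $\mathbb C$, so that these projections become $z_0=0,z_1,\ldots,z_m$. Two points of the plane are equidistant from $b_j$ exactly when they are equidistant from $z_j$.

Let $v_l=e^{\mathrm i\varepsilon\tau_l}$ with real $\tau_0,\ldots,\tau_m$. For each permutation $\pi$ of $\{0,\ldots,m\}$, define $x_\pi\in\mathbb C$ by
\begin{equation}\label{eq:perm}
v_{\pi(0)}x_\pi+\sum_{j=1}^mv_{\pi(j)}z_j=\sum_{j=1}^mz_j.
\end{equation}
Then $x_\pi=-\mathrm i\varepsilon\sum_{j=0}^m\tau_{\pi(j)}z_j+O(\varepsilon^2)$. The linear forms $\tau\mapsto\sum_j\tau_{\pi(j)}z_j$ are pairwise different, because the $z_j$ are distinct. Fix $\tau$ at which they take different values. For small $\varepsilon>0$, the $(m+1)!$ points $x_\pi$ are then distinct and lie in $\Omega$. Let $A$ consist of those with $\pi$ even, and $A'$ of those with $\pi$ odd.

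Fix $j\geq1$, and let $\pi'$ be obtained from $\pi$ by exchanging its values at $0$ and $j$. Subtracting the two instances of \eqref{eq:perm} gives
\[
v_{\pi(0)}(x_\pi-z_j)=v_{\pi(j)}(x_{\pi'}-z_j).
\]
Thus $x_\pi\mapsto x_{\pi'}$ is a bijection from $A$ to $A'$ that preserves the distance to $b_j$. Since $\Phi(a,b_j,t)$ depends on $a$ only through this distance, the two traces at $b_j$ agree for all $t>0$.
\end{proof}

\section{Conclusion}

We have shown that the stable recovery of $N$ radial heat sources requires, and is achieved by, a number of sensors of order $N^{1-1/d}$ in the whole space and $N^{1-1/(d-1)}$ on the boundary of a ball. Uniqueness in the whole space, and stability for separated sources, need only logarithmically many. The difference comes from clusters that imitate an invisible multipole.

Three questions remain open. The bounds for uniqueness differ by a factor $\log\log N$. When $\theta$ tends to zero with $N$, we do not know whether the lower bound of order $(\theta N)^{1-1/s}$ is attained. Finally, the Lipschitz constant is obtained by compactness, and its dependence on $N$ and on the design is unknown.

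\end{document}
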